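\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hcentering,hscale=0.73,vscale=0.79]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newlist{enumthm}{enumerate}{1}
\setlist[enumthm,1]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Comb}{Comb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
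\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Combinatorial Symmetries of Orbit Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friese and Ladisch determined the affine symmetries of representation
polytopes and made two conjectures on combinatorial symmetries.
We disprove the first: in every dimension $d\geq 11$ there is an orbit
polytope with a combinatorial symmetry that is affine in no realization.

The second conjecture says that all combinatorial symmetries of a
representation polytope are affine. We prove it for elementary abelian
$2$-groups, and thus for all cut polytopes, and for nonabelian simple groups.
As an application, we determine the orbit polytopes whose full combinatorial
symmetry group is elementary abelian of order $2^n$. Their smallest
dimension is $n+\log_2 n+O(1)$, and for large $n$ we find it up to an error
of one.
\end{abstract}
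\maketitle

\section{Introduction}

Let a finite group $G$ act linearly on a real vector space, and let $v$ be a
vector. The polytope
\[ P(G,v)=\conv\{gv\mid g\in G\} \]
is called an \textbf{orbit polytope} of $G$. An important special case is the
\textbf{representation polytope} $P(D)=\conv D(G)$ of a representation
$D\colon G\to\GL(d,\R)$.

Two groups of permutations of the vertices are attached to a polytope $P$.
The \textbf{combinatorial symmetry group} $\Comb(P)$ consists of the
permutations that send faces to faces. The \textbf{affine symmetry group}
$\AGL(P)\leq\Comb(P)$ consists of those induced by affine maps.

For orbit polytopes, the affine group is well understood. Friese and
Ladisch~\cite{FL16} developed a theory of generic affine symmetries, computed
$\AGL(P(D))$ from a character, and refuted a conjecture of Baumeister, Haase,
Nill and Paffenholz~\cite[Conjecture~5.4]{BHNP}. In a sequel~\cite{FL18} they
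found all groups that occur as $\AGL(P)$, which answered a question of
Babai~\cite{Babai}. Much less is known about $\Comb(P)$, because the faces of an
orbit polytope can rarely be described.

In this paper we extend Theorems~D and~E of~\cite{FL16} to combinatorial
symmetries: the first for large classes of groups, and the second completely.
We also show that a conjecture which would have reduced the whole
combinatorial theory to the affine one is false. We start with the example
behind this last result.

\subsection{An illustrating example}
Stand a cube on one vertex, with the top vertex at height $1$ and the bottom
vertex at height $-1$. The other vertices lie at heights $\pm1/3$. Now rotate
the three upper facet planes against the three lower ones about the vertical
axis, by a small angle. We get a combinatorial cube which is still
facet-transitive, and whose vertices lie at heights $\pm1$ and $\pm\beta$ for
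some $\beta<1/3$.

The twisted cube is not centrally symmetric. However, combinatorially opposite
vertices still have opposite heights. Take the product of four twisted cubes
and cut it with the hyperplane on which the four heights add up to zero. The
section keeps a combinatorial central symmetry. Its face lattice also records
that $1-3\beta\neq0$, and we will see that no centrally symmetric polytope can
have this face lattice.

\subsection{Combinatorial symmetries of orbit polytopes: results}
A polytope has a realization in which all combinatorial symmetries are affine
if it has dimension at most $3$~\cite{Mani}, or if its combinatorial symmetry
group has at most two orbits on flags~\cite{McMullen,Matteo}. Bokowski, Ewald
and Kleinschmidt~\cite{BEK} found the first polytope without such a
realization. Recently, Holleben and Yang~\cite{HY} constructed polytopal Bier
spheres with a central symmetry that cannot be realized. We know of no earlier
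example that is an orbit polytope. Friese and Ladisch conjectured that every
full-dimensional orbit polytope $P(G,v)$ is combinatorially equivalent to some
$P(G,v_0)$ whose combinatorial symmetries are all
affine~\cite[Conjecture~10.2]{FL16}. This is false, even if we allow arbitrary
realizations.

\begin{introthm}\label{t:A}
The group $S_3\times C_4$ has an $11$-dimensional orbit polytope with $24$
rational vertices and a combinatorial symmetry of order $2$ that is affine in
no realization. Orbit polytopes with such a symmetry exist in every dimension
$d\geq11$.
\end{introthm}

\subsection{Representation polytopes: results}
Let $\Irr D$ be the set of complex irreducible constituents of $D$, and put
$\gamma=\sum_{\chi\in\Irr D}\chi(1)\chi$. By~\cite[Theorem~D]{FL16}, a
permutation $\pi$ of $G$ induces an affine symmetry of $P(D)$ exactly when
\begin{equation}\label{eq:gamma}
 \gamma(\pi(g)^{-1}\pi(h))=\gamma(g^{-1}h)\quad\text{for all }g,h\in G.
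\end{equation}
Conjecture~10.3 of~\cite{FL16} states that $\Comb(P(D))=\AGL(P(D))$, so
that~\eqref{eq:gamma} describes the combinatorial symmetries as well. It was
checked by computer for rational representations of groups of order at most
$31$~\cite{FL16}, and proved for the Birkhoff polytopes by Baumeister and
Ladisch~\cite{BL}, using their known facets. The next result needs no
information about facets.

\begin{introthm}\label{t:B}
If $P$ is an orbit polytope of an elementary abelian $2$-group, then
$\Comb(P)=\AGL(P)$. Moreover, every combinatorial equivalence between two such
polytopes is affine.
\end{introthm}

This covers the convex hull of every binary linear code, and in particular the
cut polytope of every graph. (The isometries of cut polytopes of complete
graphs were found in~\cite{DGL}.)

Theorem~E of~\cite{FL16} says that the elementary abelian group of order $2^n$,
$n\geq5$, is the affine symmetry group of one of its orbit polytopes. The
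general construction given there has dimension $n(n-1)/2$. We replace the
affine group by the combinatorial one, describe all examples, and determine
the optimal dimension up to one. For a set $S$ of nontrivial characters
$G\to\{\pm1\}$, write
\[ P_S=\conv\{(\lambda(g))_{\lambda\in S}\mid g\in G\}\subseteq\R^S. \]

\begin{introthm}\label{t:C}
Let $G$ be elementary abelian of order $2^n$, where $n\geq2$.
\begin{enumthm}
\item Up to affine equivalence, the orbit polytopes $P$ with $\Comb(P)\cong G$
are exactly the $P_S$ such that no nontrivial automorphism of $G$ preserves
$S$. These are also exactly the orbit polytopes with $\AGL(P)\cong G$.
\item Such sets $S$ exist if and only if $n\geq5$. The proportion of sets $S$
without this property is at most $2^{n^2-2^{n-2}}$.
\item For $n\geq5$, the smallest dimension $d(n)$ of such a polytope satisfies
$d(n)>n+\log_2n$. For $n>2^{10}$ we have
$d(n)\leq n+\lceil\log_2n\rceil+1$.
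\end{enumthm}
\end{introthm}

All these polytopes are affinely equivalent to permutation
polytopes~\cite[Lemma~9.10]{FL16}. So the conjecture of Baumeister et al.\
fails even for combinatorial symmetries.

For arbitrary groups, we do not prove Conjecture~10.3 of~\cite{FL16} in full.
We obtain the following from a classical theorem of de~Rham.

\begin{introthm}\label{t:D}
Let $D$ be a faithful real representation of a finite group $G$, and let
$P=P(D)$.
\begin{enumthm}
\item If $D'$ is another representation of $G$ and $D(g)\mapsto D'(g)$ is a
combinatorial equivalence from $P$ to $P(D')$, then this map is affine.
\item The group $\AGL(P)$ is its own normalizer in $\Comb(P)$.
\item If $G$ is a $p$-group, then $|\Comb(P):\AGL(P)|\equiv1\pmod p$.
\item If $G$ is a nonabelian simple group, then $\Comb(P)=\AGL(P)$.
\end{enumthm}
\end{introthm}

Part~(i) answers a question of Baumeister and
Ladisch~\cite[remark in Section~4]{BL}.

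\subsection{Outline}
In Section~\ref{s:gen} we describe realizations by spaces of functions on the
vertex set. Section~\ref{s:counter} contains the proof of Theorem~\ref{t:A}.
Theorems~\ref{t:B} and~\ref{t:C} are proved in Sections~\ref{s:elab}
and~\ref{s:rigid}, and Theorem~\ref{t:D} in Section~\ref{s:rep}. We close with
some open questions.

\section{Generalities}\label{s:gen}

Let $P$ be a polytope whose vertices $p_x$ are labelled bijectively by a set
$\Omega$. We identify a face with the set of labels of its vertices. Define
\[ U(P)=\{\,x\mapsto f(p_x)\mid f\text{ an affine function}\,\}\leq\R^\Omega. \]
This space has dimension $\dim P+1$, and the faces of $P$ are the zero sets of
its nonnegative elements. Its orthogonal complement is the space of affine
dependences of the vertices. Hence $U(P)=U(P')$ if and only if
$p_x\mapsto p'_x$ extends to an affine isomorphism $P\to P'$.

A \textbf{realization} of $P$ is a polytope $P'$ with vertices labelled by
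$\Omega$ and with the same faces as $P$. We also call the space $U(P')$ a
realization. The group $\Sym(\Omega)$ acts on $\R^\Omega$ by
$(hf)(x)=f(h^{-1}x)$. The subgroup $\Comb(P)$ permutes the realizations, and
the stabilizer of $U(P')$ is $\AGL(P')$.

We may place $P'$ in a vector space $V$ so that it is full-dimensional and the
barycenter of its vertices is $0$. Then $\AGL(P')$ acts linearly on $V$, and
$U(P')\cong\R\oplus V^*$ as a module for this group.

\begin{lemma}\label{l:fix}
Let $t\in\Comb(P)$, and let $W$ be a $t$-invariant realization. Then the
dimension of the fixed space $W^t$ is the largest number of members in a chain
of nonempty $t$-invariant faces, where $P$ itself is allowed. In particular,
if $t^2=1$, then $\tr(t|_W)$ does not depend on $W$.
\end{lemma}

\begin{proof}
Let $W=U(P')$ with $P'\subseteq V$ placed as above. The polytope $P'\cap V^t$
has dimension $\dim V^t=\dim W^t-1$. A nonempty $t$-invariant face $F$ of $P'$
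has a fixed point in its relative interior, namely the barycenter of its
vertices. So $F$ is the smallest face of $P'$ containing $F\cap V^t$.
Conversely, a nonempty face of $P'\cap V^t$ is the intersection of $V^t$ with
the smallest face of $P'$ containing it, and that face is $t$-invariant.
Thus $F\mapsto F\cap V^t$ is an order isomorphism from the nonempty invariant
faces of $P'$ onto the nonempty faces of $P'\cap V^t$. This gives the first
assertion. If $t^2=1$, then $\tr(t|_W)=2\dim W^t-\dim W$.
\end{proof}

For a subspace $W\leq\R^\Omega$, let $\Pi_W$ be the symmetric matrix of the
orthogonal projection onto $W$. Then
\begin{equation}\label{eq:proj}
 \Pi_{hW}(hx,hy)=\Pi_W(x,y)\qquad(h\in\Sym(\Omega),\ x,y\in\Omega).
\end{equation}
So $h$ preserves $W$ if and only if it preserves the entries of $\Pi_W$. This
is the criterion of Bremner, Dutour Sikiri\'c and Sch\"urmann~\cite{BDS}. If
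$tW=W$, then
\begin{equation}\label{eq:trace}
 \tr(t|_W)=\tr(t\,\Pi_W)=\sum_{z\in\Omega}\Pi_W(z,tz).
\end{equation}

\section{A symmetry that cannot be realized}\label{s:counter}

Let $E=\{u\in\R^3\mid u_1+u_2+u_3=0\}$. We index the six permutations of
$(3,-1,-2)$ by $k\in\Z/6$:
\begin{align*}
 w_0&=(3,-1,-2),& w_1&=(3,-2,-1),& w_2&=(-1,-2,3),\\
 w_3&=(-2,-1,3),& w_4&=(-2,3,-1),& w_5&=(-1,3,-2).
\end{align*}
Consecutive vectors differ by a transposition of coordinates. The vectors
$w_{k-1}$ and $w_{k+1}$ form a basis of $E$, and
\begin{equation}\label{eq:hex}
 w_k+w_{k+2}+w_{k+4}=0,\qquad
 7w_k=\begin{cases}8w_{k+1}+3w_{k-1},&k\text{ even},\\
                   8w_{k-1}+3w_{k+1},&k\text{ odd}.\end{cases}
\end{equation}
Our twisted cube is
\[ T=\{(u,y)\in E\oplus\R\mid\langle u,w_k\rangle+(-1)^ky\leq1
      \text{ for all }k\in\Z/6\}. \]
We call $y$ the \emph{height} of $(u,y)$. For
$\delta=(\delta_0,\delta_2,\delta_4)\in\{\pm1\}^3$, let $K(\delta)\subseteq\Z/6$
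be the set of three elements that contains $j$ if $\delta_j=1$, and $j+3$ if
$\delta_j=-1$.

\begin{lemma}\label{l:cube}
The set $T$ is a polytope with exactly eight vertices, one for each
$\delta\in\{\pm1\}^3$. The inequalities that are tight at this vertex are those
with $k\in K(\delta)$. Its height $\eta(\delta)$ is $1$, $2/9$, $-2/9$ or $-1$,
according as $\delta_0+\delta_2+\delta_4$ is $3$, $1$, $-1$ or $-3$.
\end{lemma}

\begin{proof}
The six vectors $(w_k,(-1)^k)$ span $E\oplus\R$ and have sum $0$, so $T$ is
bounded. The sets $K(\delta)$ are $\{0,2,4\}$, $\{1,3,5\}$ and the six sets
$\{k-1,k,k+1\}$. The first two give the vertices $(0,1)$ and $(0,-1)$, where
the other three inequalities are strict.

Now fix $k$ and put $s=(-1)^k$. The equations belonging to $\{k-1,k,k+1\}$ are
\[ \langle u,w_{k\pm1}\rangle=1+sy,\qquad\langle u,w_k\rangle=1-sy. \]
By~\eqref{eq:hex} they force $7(1-sy)=11(1+sy)$. So they have a unique
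solution, and it has $sy=-2/9$. Again by~\eqref{eq:hex}, we get
$\langle u,w_{k+3}\rangle=-14/9$, while $\langle u,w_{k+2}\rangle$ and
$\langle u,w_{k-2}\rangle$ are $2/9$ and $-13/9$ in some order. Hence the other
three inequalities are strict.

We have found eight simple vertices with the stated heights. The three edges
at the vertex $\delta$ lead to the vertices obtained by changing one sign of
$\delta$. Since the graph of $T$ is connected, there are no further vertices.
\end{proof}

Let $Y=\{y\in\R^4\mid y_1+\dots+y_4=0\}$ and $V=E^4\oplus Y$, so that
$\dim V=11$. Put $\Omega=\{1,2,3,4\}\times\Z/6$. For $(i,k)\in\Omega$, let
$p_{i,k}\in V$ have component $w_k$ in the $i$-th copy of $E$, component $0$ in
the other copies, and component
\[ (-1)^k\bigl(e_i-\tfrac14(e_1+e_2+e_3+e_4)\bigr) \]
in $Y$. Let $S_3$ act on each copy of $E$ by permuting coordinates and on $Y$ by
the sign character. Let $C_4$ permute the four copies of $E$ and the four
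coordinates of $Y$ cyclically. These actions commute, and the $24$ points
$p_{i,k}$ form one orbit of $S_3\times C_4$. Let $P$ be their convex hull.

For $x=(u_1,\dots,u_4,y)\in V$ we have
$\langle x,p_{i,k}\rangle=\langle u_i,w_k\rangle+(-1)^ky_i$. Thus the polar of
$P$ is
\begin{equation}\label{eq:polar}
 P^\circ=\{((u_i,y_i))_{i=1}^4\in T^4\mid y_1+y_2+y_3+y_4=0\}.
\end{equation}
This set is bounded, so $P$ has dimension $11$ and contains $0$ in its
interior.

The vertices of $T^4$ are indexed by the sign vectors
$\eps=(\eps^1,\dots,\eps^4)\in(\{\pm1\}^3)^4$. For such a vector, write
\[ \Omega(\eps)=\{(i,k)\mid k\in K(\eps^i)\},\qquad
   \eta(\eps)=\eta(\eps^1)+\dots+\eta(\eps^4). \]

\begin{lemma}\label{l:faces}
A set $A\subseteq\Omega$ lies in a proper face of $P$ if and only if there are
$\eps$ and $\eps'$ with
\[ A\subseteq\Omega(\eps)\cap\Omega(\eps')\quad\text{and}\quad
   \eta(\eps)\geq0\geq\eta(\eps'). \]
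In particular, $\Omega(\eps)$ lies in a proper face if and only if
$\eta(\eps)=0$.
\end{lemma}

\begin{proof}
The set $A$ lies in a proper face if and only if the inequalities indexed by
$A$ are simultaneously tight at some point of $P^\circ$. These inequalities
define a face of $T^4$, possibly empty. By Lemma~\ref{l:cube}, its vertices
are the $\eps$ with $A\subseteq\Omega(\eps)$. It meets the hyperplane
in~\eqref{eq:polar} if and only if it has a vertex in each of the two closed
half-spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Define $\iota(i,k)=(i,k+3)$. Then $\iota\Omega(\eps)=\Omega(-\eps)$ and
$\eta(-\eps)=-\eta(\eps)$. By Lemma~\ref{l:faces}, $\iota$ permutes the sets
that lie in a proper face. The maximal such sets are the facets, so
$\iota\in\Comb(P)$.

Suppose that $\iota$ is affine in a realization $P'\subseteq\R^{11}$ with
vertices $q_{i,k}$ and barycenter~$0$. By Lemma~\ref{l:faces}, no proper face
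contains both $(i,k)$ and $(i,k+3)$. So $P'$ is the only nonempty
$\iota$-invariant face, and by Lemma~\ref{l:fix} the linear involution $\iota$
fixes no nonzero vector. Hence $q_{i,k+3}=-q_{i,k}$.

The twelve vectors $q_{i,j}$ with $j\in\{0,2,4\}$ therefore span $\R^{11}$. Up
to a scalar, they satisfy exactly one nontrivial linear relation
\[ \sum_{i,j}a_{ij}\,q_{i,j}=0. \]
The vertices labelled by $\Omega(\eps)$ are the vectors $\eps^i_jq_{i,j}$. They
lie in a proper face if and only if there is a linear form $f$ with
$f(q_{i,j})=\eps^i_j$ for all $i$ and $j$. (Such a form is automatically at
most $1$ on all vertices.) This happens if and only if
$\sum a_{ij}\eps^i_j=0$. As $P'$ and $P$ have the same faces, we conclude that
\begin{equation}\label{eq:threshold}
 \sum_{i,j}a_{ij}\eps^i_j=0\iff\eta(\eps)=0.
\end{equation}

We have $\eta(\eps)=0$ whenever two of the $\eps^i$ have coordinate sum $1$ and
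the other two have coordinate sum $-1$. Permuting the coordinates of a single
$\eps^i$ in such a vector, we see from~\eqref{eq:threshold} that $a_{ij}=c_i$
does not depend on $j$. We also have $\eta(\eps)=0$ when two of the $\eps^i$
equal $(1,1,1)$ and the other two equal $(-1,-1,-1)$. This gives
\[ c_1+c_2=c_3+c_4,\qquad c_1+c_3=c_2+c_4,\qquad c_1+c_4=c_2+c_3. \]
So all $a_{ij}$ are equal. Finally, take $\eps^1=(1,1,1)$ and
$\eps^2=\eps^3=\eps^4=(1,-1,-1)$. Then $\sum a_{ij}\eps^i_j=0$, but
$\eta(\eps)=1-3\cdot\frac29=\frac13$. This contradicts~\eqref{eq:threshold}.

For $d>11$, let $\Delta$ be a simplex of dimension $d-11$. Then
$P\times\Delta$ is an orbit polytope with the combinatorial symmetry
$\iota\times\mathrm{id}$. If this symmetry were affine in some realization,
then $\iota$ would be affine on the face corresponding to
$P\times\{\text{vertex}\}$. But that face is a realization of $P$.
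\end{proof}

\section{Orbit polytopes of elementary abelian 2-groups}\label{s:elab}

Let $P$ be an orbit polytope of an elementary abelian $2$-group $G$, with
vertex set $\Omega$. We replace $G$ by its image in $\Sym(\Omega)$. A
transitive abelian permutation group is regular, so $G$ now acts regularly.
Write
\[ U=U(P),\qquad H=\Comb(P),\qquad\cU=\{hU\mid h\in H\}. \]
We must show that $\cU=\{U\}$. The first step is to see that $|\cU|$ is odd.

\begin{lemma}\label{l:odd}
Every $2$-subgroup of $H$ fixes an element of $\cU$.
\end{lemma}

\begin{proof}
Let $W\in\cU$ be $G$-invariant. By Lemma~\ref{l:fix}, the group $G$ has the
same character on $W$ as on $U$. The regular module $\R^\Omega$ is a sum of
pairwise nonisomorphic one-dimensional modules, so a submodule is determined by
its character. Hence $W=U$. Thus the $2$-group $G$ has exactly one fixed point
on $\cU$. It follows that $|\cU|$ is odd, which implies the assertion.
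\end{proof}

The second step is a maximum principle.

\begin{prop}\label{p:max}
Let $O$ be an orbit of $H$ on the two-element subsets of $\Omega$. Then
$\Pi_U(x,y)$ has the same value for all $\{x,y\}\in O$.
\end{prop}

\begin{proof}
Let $M$ and $m$ be the largest and the smallest of these values.
By~\eqref{eq:proj},
\begin{equation}\label{eq:bounds}
 m\leq\Pi_W(x,y)\leq M\qquad\text{for all }W\in\cU\text{ and }\{x,y\}\in O.
\end{equation}
Choose $\{x,y\}\in O$ with $\Pi_U(x,y)=M$, and let $g\in G$ be the involution
with $gx=y$. As $G$ is abelian and transitive, every pair $\{z,gz\}$ is a
$G$-translate of $\{x,y\}$. So it lies in $O$, and $\Pi_U(z,gz)=M$.
By~\eqref{eq:trace}, we have $\tr(g|_U)=|\Omega|M$.

Let $W\in\cU$ be fixed by $g$. Then Lemma~\ref{l:fix} and~\eqref{eq:trace} give
\[ \sum_{z\in\Omega}\Pi_W(z,gz)=\tr(g|_W)=\tr(g|_U)=|\Omega|M. \]
By~\eqref{eq:bounds}, every term of this sum equals $M$. In particular,
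$\Pi_W(x,y)=M$.

The involution $g$ lies in the setwise stabilizer $H_{\{x,y\}}$. Choose a Sylow
$2$-subgroup $Q$ of $H_{\{x,y\}}$ containing $g$. We have shown that
\[ \Pi_W(x,y)=M\quad\text{for all }W\in\cU\text{ fixed by }Q. \]
The same argument, applied to the minimum, yields a pair $\{x',y'\}\in O$ and a
Sylow $2$-subgroup $Q'$ of $H_{\{x',y'\}}$ such that
\[ \Pi_{W'}(x',y')=m\quad\text{for all }W'\in\cU\text{ fixed by }Q'. \]

Since $O$ is an orbit, Sylow's theorem gives an $h\in H$ with
$h\{x',y'\}=\{x,y\}$ and $hQ'h^{-1}=Q$. By Lemma~\ref{l:odd}, some $W'\in\cU$
is fixed by $Q'$. Then $hW'$ is fixed by $Q$, and
\[ m=\Pi_{W'}(x',y')=\Pi_{hW'}(x,y)=M. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The diagonal of $\Pi_U$ is constant because $G$ is transitive. By
Proposition~\ref{p:max}, the group $H$ preserves all other entries, too. So $H$
preserves $U$, that is, $\Comb(P)=\AGL(P)$.

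Now let $P_1$ and $P_2$ be orbit polytopes of elementary abelian $2$-groups
$G_1$ and $G_2$, and let $\varphi$ be a combinatorial equivalence from $P_1$ to
$P_2$. The product $P_1\times P_2$ is an orbit polytope of $G_1\times G_2$. It
has the combinatorial symmetry
$(x_1,x_2)\mapsto(\varphi^{-1}x_2,\varphi x_1)$, which is affine by the first
part. Restricting to a face $P_1\times\{x_2\}$ shows that $\varphi$ is affine.
\end{proof}

Together with~\cite[Theorem~D]{FL16}, this gives the following.

\begin{cor}
Let $D$ be a real representation of an elementary abelian $2$-group $G$. A
permutation $\pi$ of $G$ induces a combinatorial symmetry of $P(D)$ if and only
if it satisfies~\eqref{eq:gamma}.
\end{cor}

\section{Orbit polytopes without additional symmetries}\label{s:rigid}

Let $G$ be elementary abelian of order $2^n$ with $n\geq2$, and let
$\widehat G\cong\F_2^n$ be its character group. If
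$S\subseteq\widehat G\setminus\{1\}$ generates $\widehat G$, then the vertices
of $P_S$ are labelled by $G$, the space $U(P_S)$ has the basis $S\cup\{1\}$, and
$\dim P_S=|S|$. Every submodule of $\R^G$ is spanned by characters. Thus every
orbit polytope of $G$ with $|G|$ vertices is affinely equivalent to such a
$P_S$.

Call a subset of $\F_2^k$ \textbf{rigid} if its stabilizer in $\GL(k,2)$ is
trivial. Adding or removing the zero vector does not affect rigidity. For
$k\geq2$ a rigid set spans $\F_2^k$, since every hyperplane is fixed pointwise
by a transvection.

The transfer argument in the next proof goes back to Godsil's work on Cayley
graphs~\cite{Godsil}.

\begin{prop}\label{p:rigid}
Let $S\subseteq\widehat G\setminus\{1\}$ generate $\widehat G$. Then
$\Comb(P_S)=G$ if and only if $S$ is rigid.
\end{prop}

\begin{proof}
Let $H=\Comb(P_S)$. By Theorem~\ref{t:B}, $H$ is the stabilizer of $U(P_S)$ in
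$\Sym(G)$. So an automorphism of $G$ lies in $H$ if and only if it preserves
$S$. In particular, $H\neq G$ if $S$ is not rigid.

Let $S$ be rigid. The normalizer of $G$ in $\Sym(G)$ is $G\rtimes\Aut(G)$, so
$N_H(G)=G$. A proper subgroup of a $2$-group is smaller than its normalizer,
and therefore $G$ is a Sylow $2$-subgroup of $H$. It is central in its
normalizer. By Burnside's transfer theorem, $H=KG$ for a normal subgroup $K$ of
odd order. The orbits of $K$ on the vertices all have the same length, which is
odd and divides $2^n$. Hence $K=1$ and $H=G$.
\end{proof}

We need two simple facts on rigid sets. They are familiar from the theory of
rigid binary codes; see~\cite{LPR} for related counting results.

\begin{lemma}\label{l:count}
For $k\geq2$, at most $2^{k^2+3\cdot2^{k-2}}$ subsets of $\F_2^k$ are not
rigid.
\end{lemma}

\begin{proof}
A nontrivial element of $\GL(k,2)$ fixes at most $2^{k-1}$ vectors. So it has
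at most $3\cdot2^{k-2}$ cycles on $\F_2^k$, and it preserves at most
$2^{3\cdot2^{k-2}}$ subsets. There are fewer than $2^{k^2}$ such elements.
\end{proof}

\begin{lemma}\label{l:dual}
If $\F_2^k$ has a rigid spanning subset with $d$ elements, then so does
$\F_2^{d-k}$.
\end{lemma}

\begin{proof}
Let $C\leq\F_2^d$ be the row space of a $k\times d$ matrix of rank $k$. A
permutation of the coordinates preserves $C$ if and only if its effect on the
columns is induced by an element of $\GL(k,2)$. Thus only the identity
permutation preserves $C$ if and only if the columns are distinct and form a
rigid set. The same permutations preserve $C$ and $C^\perp$, and
$\dim C^\perp=d-k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
(i) Let $P$ be an orbit polytope of any finite group, so that $\AGL(P)$ is
transitive on the vertices. If $\AGL(P)\cong G$, then $P$ is an orbit polytope
of $G$, and $\Comb(P)=\AGL(P)$ by Theorem~\ref{t:B}. If $\Comb(P)\cong G$, then
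$\Comb(P)$ is regular, so it equals its transitive subgroup $\AGL(P)$. In both
cases $P$ is an orbit polytope of $G$ with $|G|$ vertices. Now apply
Proposition~\ref{p:rigid}.

(ii) By~\cite[Theorem~E and Lemma~9.1]{FL16}, the group $G$ is the affine
symmetry group of one of its orbit polytopes exactly when $n\notin\{2,3,4\}$.
With~(i), this gives the first assertion. The second follows from
Lemma~\ref{l:count}.

(iii) By~(i), $d(n)$ is the smallest size of a rigid subset of $\F_2^n$. Let
$d=d(n)$. Then $d\geq n$, and Lemma~\ref{l:dual} gives $d\leq2^{d-n}$. This
excludes $d=n$, and so $d-n\geq\log_2d>\log_2n$.

Now let $n>2^{10}$. Put $r=\lceil\log_2n\rceil+1\geq12$ and $N=2^r$. Then
$N/4<n\leq N/2$, and hence $N/4<n+r\leq3N/4$. The binary entropy of $1/4$
exceeds $0.81$, so the standard entropy bound yields
\[ \binom N{n+r}\geq\binom N{N/4}\geq\frac{2^{0.81N}}{N+1}>2^{r^2+3N/4}. \]
The last inequality holds because $0.06\cdot2^r>r^2+r+1$ for $r\geq12$. By
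Lemma~\ref{l:count}, the space $\F_2^r$ has a rigid subset with $n+r$ elements.
By Lemma~\ref{l:dual}, so does $\F_2^n$. Therefore $d(n)\leq n+r$.
\end{proof}

In particular, $d(n)=n+\log_2n+1$ when $n>2^{10}$ is a power of $2$.

\section{Representation polytopes of arbitrary groups}\label{s:rep}

For elements of larger order, Lemma~\ref{l:fix} no longer determines the trace.
We use instead the following theorem, whose proof rests on Reidemeister
torsion.

\begin{thm}[de~Rham~\cite{deRham}; see also~\cite{Rothenberg}]\label{t:deRham}
Let $V$ and $V'$ be finite-dimensional real representations of a finite group
$G$. If there is a $G$-equivariant piecewise linear homeomorphism $V\to V'$
fixing the origin, then $V$ and $V'$ are isomorphic representations.
\end{thm}

\begin{cor}\label{c:deRham}
Let $P$ be any polytope and $G\leq\Comb(P)$. Then any two $G$-invariant
realizations of $P$ are isomorphic as $G$-modules.
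\end{cor}

\begin{proof}
Let $P'\subseteq V'$ and $P''\subseteq V''$ be the two realizations, both
full-dimensional with barycenter $0$. For a nonempty proper face $F$, let
$b'_F$ and $b''_F$ be the barycenters of its vertices in $P'$ and $P''$. The
cones spanned by the $b'_F$, as $F$ runs through a chain of faces, form a
complete simplicial fan in $V'$. The same holds in $V''$. Extend
$b'_F\mapsto b''_F$ linearly on each cone. This gives a piecewise linear
homeomorphism $V'\to V''$. It is equivariant, since $gb'_F=b'_{gF}$ and
$gb''_F=b''_{gF}$. Now apply Theorem~\ref{t:deRham}.
\end{proof}

Let $D$ be a faithful representation of $G$, and label the vertices of
$P=P(D)$ by $G$. Write $L$ and $R$ for the groups of left and right
multiplications on $G$. Both are contained in $\AGL(P)$.

\begin{prop}\label{p:unique}
The space $U=U(P)$ is the only $L$-invariant realization of $P$. Consequently,
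if $L\leq K\leq\AGL(P)$ and $h\in\Comb(P)$ normalizes $K$, then $h\in\AGL(P)$.
\end{prop}

\begin{proof}
Since $U$ is invariant under $L$ and $R$, it is a two-sided ideal of the
semisimple algebra $\R G$. So it is a sum of isotypic components of the
regular module, and no other submodule is isomorphic to it. The first assertion
now follows from Corollary~\ref{c:deRham}. For the second, note that $hU$ is a
realization which is invariant under $hKh^{-1}=K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
In~(i), the space $U(P(D'))$ is an $L$-invariant realization of $P$, so it
equals $U$. For~(ii), take $K=\AGL(P)$ in Proposition~\ref{p:unique}.
For~(iii), observe that the $p$-group $L$ has exactly one fixed point on the
orbit of $U$ under $\Comb(P)$, and that this orbit has length
$|\Comb(P):\AGL(P)|$.

For~(iv) we use a result of Praeger~\cite[Proposition~8.1]{Praeger}, which
depends on the classification of finite simple groups. If $G$ is nonabelian
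simple, then a subgroup of $\Sym(G)$ containing $LR$ either has socle $LR$ or
contains the alternating group on $G$. If $\Comb(P)$ has socle $LR$, we apply
Proposition~\ref{p:unique} with $K=LR$.

Otherwise $\Comb(P)$ is transitive on the $k$-subsets of $G$ for every $k$.
Let $d=\dim P\geq2$. Some facet has $k\geq d$ vertices, so all $k$-subsets are
facets. Taking intersections, we see that every set of at most $d$ vertices is
a face. If $P$ had $d+2$ or more vertices, Radon's theorem would give two
disjoint sets of vertices with intersecting convex hulls, one of them of size
at most $d/2+1\leq d$. That set could not be a face. So $P$ is a simplex, and
every permutation of its vertices is affine.
\end{proof}

\section{Open questions}

Friese and Ladisch observed that their Conjecture~10.3 would follow from their
Conjecture~10.2. Theorem~\ref{t:A} closes this route, but the conjecture on
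representation polytopes remains open in general.

\begin{question}
Is $\Comb(P(D))=\AGL(P(D))$ for every representation $D$ of a finite group?
\end{question}

The case of $p$-groups seems the natural next step, since Theorem~\ref{t:D}(iii)
provides the analogue of Lemma~\ref{l:odd}. Our proof of
Proposition~\ref{p:max} does not carry over. It uses that the element of $G$
taking one vertex to another stabilizes the pair.

\begin{question}
Which finite groups are isomorphic to the combinatorial symmetry group of an
orbit polytope?
\end{question}

If $\Comb(P)$ is abelian and $P$ is an orbit polytope, then $\Comb(P)=\AGL(P)$
by regularity. So Theorem~\ref{t:C} and the classification in~\cite{FL18} settle
the abelian case: exactly the elementary abelian $2$-groups of order other than
$4$, $8$ and $16$ occur. We do not know the answer for nonabelian groups.

\begin{question}
What is the smallest dimension of an orbit polytope that has no realization in
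which all combinatorial symmetries are affine?
\end{question}

By~\cite{Mani} and Theorem~\ref{t:A}, it lies between $4$ and $11$.

\end{document}
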